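\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\U}{\mathfrak U}
\newcommand{\Inv}{\operatorname{\widetilde{Inv}}}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\newcommand{\domeq}{\mathrel{\sim_{\mathrm D}}}
\newcommand{\K}{\mathrm K}
\newcommand{\kk}{\mathrm k}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\RVs}{\mathcal{RV}}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rv}{rv}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}
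\newtheorem{fact}[defin]{Fact}
\newtheorem{ass}[defin]{Assumption}
\theoremstyle{plain}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title[Reducing the domination monoid]{A short reduction of the domination monoid in henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Hils and Mennuni that reduce the domination monoid of a benign valued field to that of its leading term structure and, under a finiteness assumption, to those of its residue field and value group. The proof needs neither saturated maximal models, nor separating bases for products of types, nor quantifier elimination for short exact sequences.
\end{abstract}

\maketitle

The \emph{domination monoid} $\Inv(\U)$ classifies the invariant types over a monster model $\U$ up to a small amount of information. It goes back to Haskell, Hrushovski and Macpherson~\cite{hhm}, who worked with a slight variant and split it, for algebraically closed valued fields, into a contribution of the residue field $\kk$ and one of the value group $\Gamma$. The real closed case followed in~\cite{ehm,omin}. Hils and Mennuni~\cite{hm} extended the decomposition to \emph{benign} valued fields. By this we mean those that are henselian of equicharacteristic $0$, algebraically closed, or algebraically maximal Kaplansky.\footnote{The term comes from~\cite{touchard}. In \cite[Section~6]{hm} the third class is restricted to positive characteristic; we do not need this restriction.} Our purpose is to give a simpler proof of their result.

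\begin{alphthm}[Corollary~\ref{co:A}]\label{A}
Let $T$ be a complete theory of benign valued fields, with arbitrary extra structure on $\kk$ and, separately, on $\Gamma$. Assume that $\kk^\times/(\kk^\times)^n$ is finite for every $n>0$. Then $\Inv(\U)\cong\Inv(\kk(\U))\times\Inv(\Gamma(\U))$ as posets. If $\otimes$ respects $\doms$ in $\kk(\U)$ and in $\Gamma(\U)$, then it does so in $\U$, and the isomorphism is one of monoids.
\end{alphthm}

The last sentence needs a word of explanation (definitions are in Section~\ref{sec:prelim}). The set $\Inv(\U)$ is always partially ordered by domination $\doms$, but the Morley product $\otimes$ need not descend to it~\cite{product}. So a reduction theorem has two tasks: to match the types, and to transfer the compatibility of $\otimes$ with $\doms$. Behind Theorem~\ref{A} lies such a reduction to the leading term structure $\RVs$, which requires no finiteness assumption and allows any extra structure on $\RVs$.

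\begin{alphthm}[Theorem~\ref{thm:B}]\label{B}
Let $T$ be an $\RVs$-expansion of a benign theory of valued fields. Then $\Inv(\U)\cong\Inv(\RVs(\U))$ as posets. If $\otimes$ respects $\doms$ in $\RVs(\U)$, then it does so in $\U$, and the isomorphism is one of monoids.
\end{alphthm}

These are Theorems~A and~B of~\cite{hm}; we do not treat the other lettered theorems of that paper. Like the original proof, ours uses elimination of field quantifiers, separating bases and the Abhyankar inequality. It is shorter for three reasons.

First, \cite{hm} lifts separating bases to $\U$ from a model that is both maximal and saturated. Such models are obtained by a back-and-forth argument based on Kaplansky's uniqueness theorem. We show that any maximal model over which the type is invariant will do, because an obstruction to lifting would have its leading terms fixed by all automorphisms over that model. Hence the general form of Theorem~\ref{B} in~\cite{hm} holds without its saturation hypothesis.

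Second, \cite{hm} handles $\otimes$ by following the chosen bases and functions through a product of types, once in each step of the reduction. We never compute a product. The argument that matches the types works with additional parameters from the target sorts, and the statements about $\otimes$ then follow formally.

Third, the passage from $\RVs$ to $\kk$ and $\Gamma$ in~\cite[Section~4]{hm} is an analysis of the terms in the quantifier elimination of~\cite{acgz}. We replace it by a single automorphism $x\mapsto x\cdot h(v(x))$.

Several ingredients are borrowed. Separating bases over maximal fields go back to Baur~\cite{baur}, and the first half of the proof of Lemma~\ref{lemma:basis} is the usual argument for their existence (cf.~\cite[Proposition~12.1]{hhm}). Lifting them under linear disjointness assumptions, and deducing type implications like that in Proposition~\ref{pr:rv}, is the method of~\cite[Proposition~12.11]{hhm}, developed in~\cite{ehm,vicaria} and~\cite[Section~3]{ehs}. The finite tuples we choose are essentially those of~\cite{hm}, and the use of algebraicity in Lemma~\ref{lemma:isol} is close to~\cite[Proposition~1.23]{product}. Extending partial homomorphisms by pure-injectivity is a device also used in~\cite[Section~4]{acgz}.

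Section~\ref{sec:prelim} contains the definitions and the formal part of the argument. Theorem~\ref{B} is proved in Section~\ref{sec:benign}, and Theorem~\ref{A} in Section~\ref{sec:ses}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Let $T$ be a complete, possibly multi-sorted $L$-theory. The monster model $\U$ is $\kappa$-saturated and $\kappa$-strongly homogeneous for a strong limit cardinal $\kappa>|L|+\aleph_0$, and \emph{small} means of size less than $\kappa$. We fix an $|\U|^+$-saturated, $|\U|^+$-strongly homogeneous $\U_1\succ\U$. Tuples are finite, possibly empty, and taken from $\U_1$.

\subsection{Domination}
A type over $\U$ is \emph{$M$-invariant} iff it is fixed by $\Aut(\U/M)$, and \emph{invariant} iff this holds for some small $M$. An invariant $p$ has a canonical extension $p\mid B$ to each $B\supseteq\U$, and $p\otimes q=\tp(ca/\U)$ for $a\models q$ and $c\models p\mid\U a$.

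We write $p(x)\doms q(y)$ iff $p\cup r\vdash q$ for some complete type $r(x,y)$ over a small $N\subset\U$ which contains the restrictions of $p$ and $q$ to $N$. This is a preorder, $\domeq$ is the associated equivalence relation, and $\Inv(\U)$ is the poset of $\domeq$-classes of invariant types. We say that $\otimes$ \emph{respects} $\doms$ iff $q_0\doms q_1$ implies $p\otimes q_0\doms p\otimes q_1$ for all invariant $p,q_0,q_1$. In that case $\otimes$ makes $\Inv(\U)$ a monoid, since there is never a problem in the other factor:

\begin{fact}[{\cite[Lemma~1.14]{product}}]\label{fact:left}
For invariant types, $p_0\doms p_1$ implies $p_0\otimes q\doms p_1\otimes q$.
\end{fact}

Let $\A$ be a family of sorts, made into a structure by some $\emptyset$-definable relations. It is \emph{fully embedded} iff each $\U$-definable subset of a finite product of its sorts is definable, with parameters, in $\A(\U)$. We then identify types over $\A(\U)$ with types over $\U$ in $\A$-variables.

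\begin{fact}[{\cite[Proposition~2.3.31]{thesis}}]\label{fact:emb}
This identification preserves and reflects invariance, commutes with $\otimes$, and induces an embedding of posets $\Inv(\A(\U))\hookrightarrow\Inv(\U)$.
\end{fact}

\subsection{Reductions}
\begin{defin}
A \emph{reduction} of a tuple $a$ to $\A$ is a tuple $b$ from $\A(\U_1)\cap\dcl(\U a)$ such that $\tp(ca/\U)\domeq\tp(cb/\U)$ for every tuple $c$ from $\A(\U_1)$.
\end{defin}

\begin{pr}\label{pr:transfer}
Let $\A$ be fully embedded, and suppose that every tuple with invariant type over $\U$ has a reduction to $\A$. Then $\Inv(\A(\U))\hookrightarrow\Inv(\U)$ is an isomorphism of posets. If $\otimes$ respects $\doms$ in $\A(\U)$, then it does so in $\U$, and the isomorphism is one of monoids.
\end{pr}
\begin{proof}
For each invariant $q$, choose $a\models q$ and a reduction $b$ of $a$, and put $q'=\tp(b/\U)$. This is invariant, as $b\in\dcl(\U a)$. Taking $c$ empty gives $q\domeq q'$, so the embedding is onto.

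If $s$ is an invariant type in $\A$-variables and $c\models s\mid\U a$, then also $c\models s\mid\U b$. Hence $s\otimes q\domeq s\otimes q'$. With Fact~\ref{fact:left}, we get for all invariant $p,q$
\[
p\otimes q\domeq p'\otimes q\domeq p'\otimes q'.
\]
Now assume that $\otimes$ respects $\doms$ in $\A(\U)$, and let $q_0\doms q_1$. Then $q_0'\doms q_1'$, so Fact~\ref{fact:emb} gives $p\otimes q_0\domeq p'\otimes q_0'\doms p'\otimes q_1'\domeq p\otimes q_1$. By the same fact, the isomorphism commutes with $\otimes$.
\end{proof}

Both of our reductions will come from the following criterion.

\begin{lemma}\label{lemma:isol}
Let $b$ be a tuple from $\A(\U_1)\cap\dcl(\U a)$. Suppose there is a small $E\subseteq\acl(\U b)$ such that, for all $a'$,
\begin{equation}\label{eq:isol}
a'\equiv_E a\quad\Longrightarrow\quad a'\equiv_{\U\cup\A(\U_1)}a.
\end{equation}
Then $b$ is a reduction of $a$ to $\A$.
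\end{lemma}
\begin{proof}
Fix $c$ from $\A(\U_1)$. Since $b\in\dcl(\U a)$, we have $\tp(ca/\U)\doms\tp(cb/\U)$. For the converse, each tuple from $E$ has an algebraic, hence isolated, type over $\U cb$. Collecting the parameters of the isolating formulas, we find a small $N\subset\U$ with $\tp(E/Ncb)\vdash\tp(E/\U cb)$. Let $r=\tp(cb,ca/N)$.

Up to an automorphism over $\U$, a realisation of $\tp(cb/\U)\cup r$ has the form $(cb,ca')$ with $a'\equiv_{Ncb}a$. Choose $E'$ with $a'E'\equiv_{Ncb}aE$. Then $E'\equiv_{\U cb}E$, so after a further automorphism over $\U cb$ we may assume $E'=E$. Now $a'\equiv_Ea$, and \eqref{eq:isol} yields $ca'\equiv_\U ca$.
\end{proof}

\section{Benign valued fields}\label{sec:benign}

For a valued field $\K$ with maximal ideal $\mathfrak m$, let $\RV^\times=\K^\times/(1+\mathfrak m)$, and extend the quotient map to $\rv\colon\K\to\RV=\RV^\times\cup\{0\}$. For $x\ne0$, we have $\rv(y)=\rv(x)$ if and only if $v(y-x)>v(x)$. The structure $\RVs$ consists of the exact sequence
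\[
1\to\kk^\times\to\RV^\times\xrightarrow{\,v\,}\Gamma\to0,
\]
with absorbing elements added, the field structure on $\kk$ and the order on $\Gamma$. We regard $\kk$ as a subset of $\RV$. The partial addition on $\RV$ is $\emptyset$-definable in $\RVs$~\cite[Lemma~5.17]{acgz}, so we do not name it.

From now on $L$ consists of the ring language on $\K$, the map $\rv$, the language of $\RVs$, and possibly further symbols not involving $\K$, which count as part of $\RVs$. An \emph{$\RVs$-expansion} of a theory of valued fields is a complete $L$-theory containing it. A valued field, or a model, is \emph{maximal} iff the field has no proper immediate extension. We shall use two conditions on $T$.

\begin{itemize}
\item[(QE)] Every formula in $\K$-variables $x$ and $\RVs$-variables $z$ is equivalent to one of the form $\psi(\rv(f_1(x)),\ldots,\rv(f_m(x)),z)$, with $\psi$ an $\RVs$-formula and $f_i\in\Z[x]$.
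\item[(Max)] Every small subset of $\U$ is contained in a small maximal $M\prec\U$.
\end{itemize}

Condition (QE) is elimination of $\K$-quantifiers, and it makes $\RVs$ fully embedded.

\begin{fact}[{\cite[Theorem~B]{basarab}, \cite[Theorem~2.6]{kuhlmann}, \cite[Corollary~A.3]{hh}, \cite[Fact~2.4]{hkr}}]\label{fact:qe}
Let $T_0$ axiomatise one of the three benign classes, with fixed characteristic and residue characteristic. For any $L$ as above, (QE) holds modulo $T_0$.
\end{fact}

\begin{fact}[{Krull, Kaplansky; see \cite[Theorem~4]{kaplansky}, \cite[Sections~3 and~4]{vdd}}]\label{fact:max}
Every valued field has a maximal immediate extension, of size at most $|\kk|^{|\Gamma|}$. In a maximal field with valuation ring $\mathcal O$, every chain of cosets of $\mathcal O$-submodules has nonempty intersection.
\end{fact}

The second sentence is the usual completeness for pseudo-Cauchy sequences. Indeed, given a strictly decreasing sequence of such cosets $B_\alpha$ of limit length, points $x_\alpha\in B_\alpha\setminus B_{\alpha+1}$ form a pseudo-Cauchy sequence whose pseudo-limits lie in every $B_\alpha$.

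\begin{lemma}\label{lemma:benign}
Every $\RVs$-expansion of a benign theory satisfies (QE) and (Max).
\end{lemma}
\begin{proof}
Only (Max) needs a proof. Given a small $M_0\prec\U$, take a maximal immediate extension of $\K(M_0)$. It has the same $\RVs$, so it yields a small $L$-structure $M\supseteq M_0$. It also lies in the same benign class: maximal fields are henselian and algebraically maximal, the Kaplansky conditions concern only $\kk$ and $\Gamma$, and a maximal field with $\kk$ algebraically closed and $\Gamma$ divisible is algebraically closed. By Fact~\ref{fact:qe} we have $M_0\prec M$, so $M$ embeds elementarily in $\U$ over $M_0$.
\end{proof}

\begin{ass}\label{ass:general}
For the rest of the paper, $T$ is an $\RVs$-expansion of a theory of valued fields and satisfies (QE) and (Max).
\end{ass}

Nonzero elements $e_1,\ldots,e_n$ are \emph{separating over} a subfield $F$ iff $v(\sum_id_ie_i)=\min_iv(d_ie_i)$ for all $d\in F^n$.

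\begin{lemma}\label{lemma:basis}
Let $M\prec\U$ be small and maximal, and let $a$ be a $\K$-tuple with $\tp(a/\U)$ invariant over $M$. Every finite-dimensional $\K(M)$-subspace $V$ of $\K(M)[a]$ has a basis which is separating over $\K(\U)$.
\end{lemma}
\begin{proof}
By induction on $\dim V$, we may assume that $e_1,\ldots,e_n$ is such a basis of a hyperplane $W$ of $V$. Take $g\in V\setminus W$. For $w=\sum_im_ie_i\in W$, the set $\{w'\in W\mid v(g-w')\ge v(g-w)\}$ is, in coordinates, the product of the cosets
\[
B_i(w)=\{x\in\K(M)\mid v((x-m_i)e_i)\ge v(g-w)\}.
\]
These products form a chain, hence so do the $B_i(w)$ for each $i$. By Fact~\ref{fact:max} the products have a common point. Subtracting it from $g$, we may assume that
\begin{equation}\label{eq:best}
v(g-w)\le v(g)\quad\text{for all }w\in W.
\end{equation}

Suppose that $e_1,\ldots,e_n,g$ are not separating over $\K(\U)$. In a counterexample the coefficient of $g$ is nonzero. Dividing by it, we find $d\in\K(\U)^n$ with
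\begin{equation}\label{eq:cancel}
v\Bigl(g-\sum_id_ie_i\Bigr)>v(g),
\end{equation}
and in particular $\min_iv(d_ie_i)=v(g)$. Let $\sigma\in\Aut(\U/M)$. Since $g$ and the $e_i$ are polynomials in $a$ over $M$, invariance shows that $\sigma(d)$ satisfies \eqref{eq:cancel} too. Subtracting, and using that the $e_i$ are separating, we get
\[
v((d_i-\sigma(d_i))e_i)>v(g)\quad\text{for all }i.
\]
So, if $v(d_ie_i)=v(g)$, then $\rv(d_i)$ is fixed by every such $\sigma$, and therefore lies in $\dcl(M)=M$. For these $i$ pick $m_i\in\K(M)$ with $\rv(m_i)=\rv(d_i)$, and for the others put $m_i=0$. In both cases $v((d_i-m_i)e_i)>v(g)$. Thus $m$ satisfies \eqref{eq:cancel}, contradicting \eqref{eq:best}.
\end{proof}

\begin{pr}\label{pr:rv}
Every tuple with invariant type over $\U$ has a reduction to $\RVs$.
\end{pr}
\begin{proof}
Write the tuple as $aa_0$, with $a$ in $\K$ and $a_0$ in $\RVs$. By (Max), its type is invariant over a small maximal $M\prec\U$. Let $F=\K(M)(a)$. We apply Lemma~\ref{lemma:isol} to the small set $E=M\cup\rv(F)\cup a_0$.

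To check \eqref{eq:isol}, let $a'a_0'\equiv_Eaa_0$, so that $a_0'=a_0$. By (QE), it is enough to show that $\rv(f(a'))=\rv(f(a))$ for every $f\in\K(\U)[x]$. Evaluate the monomials of $f$ at $a$. By Lemma~\ref{lemma:basis}, their $\K(M)$-span has a basis $f_1(a),\ldots,f_n(a)$, with $f_i\in\K(M)[x]$, which is separating over $\K(\U)$. The identities expressing the monomials in this basis are over $M$, so they also hold at $a'$. Hence there are $d_i\in\K(\U)$ with
\[
f(a)=\sum_id_if_i(a),\qquad f(a')=\sum_id_if_i(a').
\]
If all $d_i$ vanish, we are done. Otherwise, note that $\rv(f_i(a'))=\rv(f_i(a))$, because the right-hand side is in $E$. Therefore $v(f(a')-f(a))>\min_iv(d_if_i(a))=v(f(a))$, as required.

It remains to find $b$. By the Abhyankar inequality~\cite[Theorem~3.4.3]{ep}, the group $v(F^\times)/\Gamma(M)$ has finite rational rank, and the residue field $k_F$ of $F$ has finite transcendence degree over $\kk(M)$. Let $b$ consist of $a_0$, a transcendence basis of $k_F$ over $\kk(M)$, and $\xi_1,\ldots,\xi_s\in\rv(F^\times)$ whose values span $\mathbb Q\otimes(v(F^\times)/\Gamma(M))$. Then $b\in\dcl(\U aa_0)$. For each $\xi\in\rv(F^\times)$ there is $n>0$ such that $\xi^n$ is in the group generated by $\RV^\times(M)$, the $\xi_i$ and $k_F^\times$, hence in $\acl(Mb)$. The $n$-th power map on $\RV^\times$ has finite kernel, because $\Gamma$ is torsion-free and $\kk$ is a field. So $\xi\in\acl(Mb)$, and $E\subseteq\acl(\U b)$.
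\end{proof}

\begin{thm}[Theorem~\ref{B}]\label{thm:B}
Under Assumption~\ref{ass:general}, and in particular in every $\RVs$-expansion of a benign theory, $\Inv(\U)\cong\Inv(\RVs(\U))$ as posets. If $\otimes$ respects $\doms$ in $\RVs(\U)$, then it does so in $\U$, and the isomorphism is one of monoids.
\end{thm}
\begin{proof}
Combine Propositions~\ref{pr:transfer} and~\ref{pr:rv}, using Lemma~\ref{lemma:benign} in the benign case.
\end{proof}

\begin{rem}
The general statement in~\cite[Section~6]{hm} assumes (QE) and \emph{enough saturated maximal models}. The latter asks that, for $\lambda>|L|$, each model $M_0$ of size at most $\lambda$ have a maximal, $|M_0|^+$-saturated elementary extension of size at most $2^{2^\lambda}$. This implies (Max), so that statement is covered by Theorem~\ref{thm:B}. It is noted in~\cite{hm} that saturation can be dropped for definable types; we have dropped it for all invariant types.
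\end{rem}

\section{The short exact sequence}\label{sec:ses}

\begin{ass}\label{ass:kg}
In addition to Assumption~\ref{ass:general}, each further symbol of $L$ involves only $\kk$ or only $\Gamma$, and $\kk^\times/(\kk^\times)^n$ is finite for every $n>0$.
\end{ass}

We need one classical property of abelian groups, which we state additively.

\begin{fact}\label{fact:pi}
Let $G$ be an $\aleph_1$-saturated abelian group.
\begin{enumerate}
\item If $G$ is a \emph{pure} subgroup of an abelian group $P$, i.e.\ $G\cap nP=nG$ for all $n>0$, then $G$ is a direct summand of $P$.
\item Let $\Delta\le H$ be abelian groups. A homomorphism $h\colon\Delta\to G$ with $h(\Delta\cap nH)\subseteq nG$ for all $n>0$ extends to $H$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (1) is pure-injectivity of saturated groups; see~\cite[Chapter~2]{prest}. For (2), the hypothesis says that $G$ is pure in $P=(H\oplus G)/\{(\delta,-h(\delta))\mid\delta\in\Delta\}$. Compose $H\to P$ with a retraction $P\to G$.
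\end{proof}

Let $\kk\sqcup\Gamma$ be the disjoint union of $\kk$ and $\Gamma$, each with its own language.

\begin{lemma}\label{lemma:full}
The family $\kk\sqcup\Gamma$ is fully embedded.
\end{lemma}
\begin{proof}
Since $\Gamma$ is torsion-free, $\kk^\times(\U)$ is pure in $\RV^\times(\U)$, so the exact sequence splits by Fact~\ref{fact:pi}(1). A splitting interprets $\RVs(\U)$ in $\kk(\U)\sqcup\Gamma(\U)$, by the identity on $\kk$ and $\Gamma$. Now use that $\RVs$ is fully embedded.
\end{proof}

\begin{pr}\label{pr:kg}
Every tuple from $\RVs(\U_1)$ has a reduction to $\kk\sqcup\Gamma$.
\end{pr}
\begin{proof}
In this proof $\kk^\times$, $\RV^\times$ and $\Gamma$ denote the groups of $\U_1$. We may ignore coordinates equal to $0\in\RV$, and write the tuple as $\xi a_0$, with $\xi\in(\RV^\times)^\ell$ and $a_0$ in $\kk\sqcup\Gamma$. For $m\in\Z^\ell$ put $\xi^m=\prod_i\xi_i^{m_i}$, and for $n\ge0$ consider the subgroup
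\[
\Lambda_n=\{m\in\Z^\ell\mid v(\xi^m)\in\Gamma(\U)+n\Gamma\}.
\]
For $m\in\Lambda_n$ choose $d_{m,n}\in\RV^\times(\U)$ with $v(d_{m,n}\xi^m)\in n\Gamma$. If $n=0$, this means that $d_{m,0}\xi^m\in\kk^\times$. If $n>0$, then $d_{m,n}\xi^m=ty^n$ for some $t\in\kk^\times$ and $y\in\RV^\times$. As $\kk^\times/(\kk^\times)^n$ is finite, we can take $t\in\kk(\U)$. Dividing $d_{m,n}$ by $t$, we arrange that $d_{m,n}\xi^m$ is an $n$-th power.

Let $S$ be a finite generating set of $\Lambda_0$, put
\[
b=\bigl(a_0,\ v(\xi),\ (d_{m,0}\xi^m)_{m\in S}\bigr),
\]
and let $E$ be the countable set consisting of $b$ and all the $d_{m,n}$. By Lemma~\ref{lemma:isol}, we only have to check \eqref{eq:isol}.

Let $\xi'a_0'\equiv_E\xi a_0$. Then $a_0'=a_0$ and $v(\xi')=v(\xi)$, so the elements $u_i=\xi_i'/\xi_i$ lie in $\kk^\times$. For $m\in S$ we have $d_{m,0}(\xi')^m=d_{m,0}\xi^m$, hence $u^m=1$ for all $m\in\Lambda_0$. For $n>0$ and $m\in\Lambda_n$, both $d_{m,n}(\xi')^m$ and $d_{m,n}\xi^m$ are $n$-th powers in $\RV^\times$. So is their quotient $u^m$, and its $n$-th roots have value $0$; thus $u^m\in(\kk^\times)^n$.

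These two observations say that
\[
h(\gamma+v(\xi^m))=u^m\qquad(\gamma\in\Gamma(\U),\ m\in\Z^\ell)
\]
is a well-defined homomorphism on $\Delta=\Gamma(\U)+\sum_i\Z v(\xi_i)$, and that $h(\Delta\cap n\Gamma)\subseteq(\kk^\times)^n$ for all $n>0$. By Fact~\ref{fact:pi}(2), it extends to $h\colon\Gamma\to\kk^\times$. The map
\[
x\mapsto x\cdot h(v(x))
\]
is a group automorphism of $\RV^\times$ which fixes $\kk^\times$ pointwise and preserves $v$. Together with the identity on $\kk$ and $\Gamma$, it is therefore an automorphism of $\RVs(\U_1)$. It fixes $\RVs(\U)$ pointwise and sends $\xi$ to $\xi'$. By (QE), the tuples $\xi a_0$ and $\xi'a_0$ have the same type over $\U\cup\kk(\U_1)\cup\Gamma(\U_1)$.
\end{proof}

\begin{co}[Theorem~\ref{A}]\label{co:A}
Under Assumption~\ref{ass:kg}, and in particular under the hypotheses of Theorem~\ref{A}, we have $\Inv(\U)\cong\Inv(\kk(\U))\times\Inv(\Gamma(\U))$ as posets. If $\otimes$ respects $\doms$ in $\kk(\U)$ and in $\Gamma(\U)$, then it does so in $\U$, and the isomorphism is one of monoids.
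\end{co}
\begin{proof}
The hypotheses of Theorem~\ref{A} imply Assumption~\ref{ass:kg} by Lemma~\ref{lemma:benign}. A tuple $a$ with invariant type over $\U$ has a reduction $b$ to $\RVs$ by Proposition~\ref{pr:rv}, and $b$ has a reduction $b'$ to $\kk\sqcup\Gamma$ by Proposition~\ref{pr:kg}. By transitivity of $\domeq$, the tuple $b'$ is a reduction of $a$ to $\kk\sqcup\Gamma$. In view of Lemma~\ref{lemma:full}, Proposition~\ref{pr:transfer} applies to $\A=\kk\sqcup\Gamma$.

Finally, every formula of a disjoint union is a Boolean combination of formulas of its two parts. So a type in $\kk\sqcup\Gamma$, over any set of parameters, is just a pair consisting of a type in $\kk$ and one in $\Gamma$, and invariance, $\otimes$ and $\doms$ are all computed componentwise.
\end{proof}

\end{document}
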